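# ZERO TEMPERATURE LIMIT FOR WEAKLY INTERACTING DIFFUSIONS AND THE MODIFIED MASSIVE ARRATIA FLOW

Claude

*Autonomous unpublished manuscript*

We study $N$ Brownian particles in one dimension with a mean-field attraction of strength $\gamma$ and range $\ell\to0$. Gerber, Gvalani, Hairer, Pavliotis and Schlichting conjectured that, on the time scale $N$, such a system approaches the modified massive Arratia flow. We prove that all limit points are such flows if $\gamma\ell\ge CN\log(N/\ell)$ and the $\ell$-neighborhood of the initial configuration has vanishing length. When $N\ell\to0$, the latter holds for every configuration. For strictly attractive potentials and a fixed or slowly growing number of initial clusters, $\gamma\ell\gg\log(N/\ell)$ is enough. Two examples on the circle show that neither hypothesis of the first result can be dropped.

**1. Introduction.** Let $N$ particles on $\mathbb R$ move according to the stochastic differential equation (SDE)

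$$(1.1)\qquad dX_i(t)=-\frac{\gamma}{N}\sum_{j=1}^N w'\Big(\frac{X_i(t)-X_j(t)}{\ell}\Big)dt+\sqrt2\,dW_i(t),\qquad 1\le i\le N,$$

where the $W_i$ are independent standard Brownian motions. The potential $w$ is a well supported in $[-1,1]$; see Assumption I. The basic example is the Hegselmann–Krause potential $w(r)=\frac12(r^2-1)\mathbf 1_{\{|r|\le1\}}$. The parameters depend on $N$, and we always assume that $\ell\to0$ as $N\to\infty$. Put

$$\beta=\gamma\ell,\qquad \kappa=\beta/N .$$

Then $\kappa$ measures the binding energy of two particles, and $\beta$ that of one particle in a cluster of macroscopic mass. We rescale time and labels by

$$(1.2)\qquad x_i(t)=X_i(Nt/2),\qquad y^N(u,t)=x_{\lceil Nu\rceil}(t),\qquad 0<u<1 .$$

At low temperature the particles gather in clusters. On the time scale (1.2), the center of an isolated cluster of $mN$ particles is a Brownian motion with variance $t/m$, and clusters are expected to merge when they meet. Konarovskyi [8] constructed a process with these rules which starts from a continuum of particles of zero mass. It is called the *modified massive Arratia flow*. Gerber, Gvalani, Hairer, Pavliotis and Schlichting ([5], Appendix A) conjectured that this flow describes (1.1) in a joint limit of $N,\gamma$ and $\ell$. Their comparison of time scales indicates that $\beta$ must dominate $\log N$, since clusters would otherwise exchange mass before they collide.

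The purpose of this paper is to derive the flow from (1.1). Our main result, Theorem 3.1, holds for all potentials considered in [5]. It requires that $\kappa\ge C\log(N/\ell)$ and that the $\ell$-neighborhood of the initial configuration have vanishing length. The number, sizes and shapes of the initial clusters are otherwise free. In particular, if $N\ell\to0$, the system started from $x_i(0)=i/N$ approaches the flow started from Lebesgue measure. Section 4 treats strictly attractive potentials under the much weaker condition $\beta\gg\log(N/\ell)$, with no restriction on $N\ell$. There the particles start in a fixed or slowly growing number of clusters; see Theorem 4.1 and Corollary 4.4. Section 5 shows, on the circle, that the order of $\kappa$ in Theorem 3.1 is optimal in general and that the condition on the initial configuration cannot be removed.

The results fall short of the full conjecture in two respects. First, uniqueness in law of the flow started from Lebesgue measure is an open problem [8]. For such data we therefore prove that every limit point is a modified massive Arratia flow, just as the flow itself is obtained in [8] along a subsequence. Second, we do not treat particles spread evenly over an interval of $\mathbb R$ when $N\ell$ does not tend to $0$.

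The method comes from Funaki [2, 3], who proved the coagulation of finitely many crystalline chains. He used the fact that internal forces cancel in the center of mass, so that undamped noise drives two bodies into their zone of attraction, where a maximum principle takes over. His argument relies on the rigidity of the chains and treats one collision at a time. In our setting up to $N-1$ mergers occur almost at once, and one cluster can tear another apart. We combine his two ingredients in a single function, which locates the edge of a configuration and is almost superharmonic everywhere (Lemma 3.2).

The coalescence of clusters in (1.1) was described heuristically by Garnier, Papanicolaou and Yang [4]. Adams, Engel and Gvalani [1] studied the metastability of a single droplet. Kim and Landim [7] obtained coalescing Brownian motions from finitely many condensates of the inclusion process. See [9, 10] for properties of the limit flow. We know of no earlier derivation of this flow from particles interacting through a potential.

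**2. Blocks and their centers of mass.** This section reduces convergence to the flow to an estimate on the size of groups of particles that have interacted.

2.1. *The potential and the limit flow.* The following is the assumption of [5], with the range normalized to one.

ASSUMPTION I. (i) $w$ is even, Lipschitz continuous and nondecreasing on $[0,\infty)$, and vanishes outside $(-1,1)$.

(ii) $w$ is $C^2$ near $0$ and $w''(0)>0$.

We fix an odd bounded Borel version of $w'$ which is nonnegative on $(0,\infty)$ and zero on $[1,\infty)$. By Girsanov's theorem, (1.1) is well posed in law. Choose $c_0>0$ and $r_0\in(0,\frac12]$ such that

$$(2.1)\qquad w'(r)\ge c_0r,\qquad 0\le r\le r_0 .$$

In the microscopic variables $\xi_i(s)=\ell^{-1}X_i(\ell^2s)$, a group of $n$ particles that does not interact with the others has the generator

$$L=\Delta-\kappa\sum_{i,j=1}^n w'(\xi_i-\xi_j)\,\partial_i .$$

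The two time variables are related by $t=2\ell^2s/N$.

CONDITION A. The initial positions $x_1(0)\le\dots\le x_N(0)$ are deterministic and bounded uniformly in $N$. There is a nondecreasing right-continuous function $g$ on $(0,1)$ such that $y^N(u,0)\to g(u)$ at its continuity points.

A *modified massive Arratia flow from $g$* is a random field $y(u,t)$, $0<u<1$, $t\ge0$, which is nondecreasing and right-continuous in $u$ and has the following properties. Each $y(u,\cdot)$ is a continuous square integrable martingale in the filtration of $y$, with $y(u,0)=g(u)$, and

$$(2.2)\qquad \langle y(u),y(v)\rangle_t=\int_0^t\frac{\mathbf 1_{\{y(u,s)=y(v,s)\}}}{m(u,s)}\,ds,\qquad m(u,s)=\operatorname{Leb}\{v:y(v,s)=y(u,s)\}.$$

A nonnegative martingale is absorbed at zero, so particles that have met stay together. For $g(u)=u$ these are conditions (C1)–(C5) of [8] on $0<u<1$.

We say that $y^N$ *approaches the flow from $g$* if every subsequence has a further subsequence, and a flow $y$ from $g$, such that

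$$(y^N(u_1,\cdot),\dots,y^N(u_k,\cdot))\Longrightarrow(y(u_1,\cdot),\dots,y(u_k,\cdot))\quad\text{in }C([0,\infty),\mathbb R^k)$$

for all continuity points $u_1,\dots,u_k$ of $g$. If $g$ takes finitely many values, Lévy's theorem applied between meeting times determines the law of $y$. In that case the whole sequence converges.

2.2. *A criterion for convergence.* Cut the initial configuration at every gap larger than $\ell$, and call the resulting sets of labels *blocks*. Whenever the distance between two adjacent blocks reaches $\ell$, replace them by their union. Simultaneous mergers are performed one after another. A block is never divided, even if its particles later separate. Thus blocks are intervals of labels, they remain ordered in space, and distinct blocks do not interact.

Let $m_B=|B|/N$ be the mass of a block $B$ and $d_B(t)$ its diameter. Set

$$\vartheta_N(T)=\sup_{t\le T}\max_Bd_B(t)+\sum(m_B\wedge m_{B'})\,d_{B\cup B'},$$

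where the sum runs over the mergers up to time $T$, and $d_{B\cup B'}$ is taken at the moment of the merger.

PROPOSITION 2.1. *Assume Condition A. If $\vartheta_N(T)\to0$ in probability for every $T$, then $y^N$ approaches the flow from $g$.*

PROOF. *Step* 1. Let $z(u,t)$ and $m^N(u,t)$ be the center of mass and the mass of the block containing $\lceil Nu\rceil$. Then $z$ is nondecreasing in $u$, and $|y^N-z|\le\vartheta_N(T)$ on $[0,T]$. Since internal forces cancel,

$$z(u,t)=z(u,0)+M(u,t)+J(u,t),$$

where $J$ collects the jumps at mergers and the $M(u,\cdot)$ are continuous martingales with

$$(2.3)\qquad\langle M(u),M(v)\rangle_t=\int_0^t\frac{\mathbf 1_{\{\tau^N(u,v)\le s\}}}{m^N(u,s)}\,ds .$$

Here $\tau^N(u,v)$ is the first time at which the two labels belong to one block.

A merger changes $z(\cdot,t)$ by at most $2(m_B\wedge m_{B'})d_{B\cup B'}$ in $L^1(0,1)$, so

$$\int_0^1\sup_{t\le T}|J(u,t)|\,du\le2\vartheta_N(T).$$

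After passing to a subsequence, we can therefore choose a countable dense set $U$ of continuity points of $g$ such that $J(u,\cdot)\to0$ locally uniformly, in probability, for each $u\in U$.

*Step* 2. We compare a particle with averages on either side of it, as in [8], Section 2.1. For an interval $I\subset(0,1)$, put $M_I=|I|^{-1}\int_IM(v)\,dv$. By (2.3), $\langle M_I\rangle_t\le t/|I|$. Let $u\in U$, let $\delta>0$ be small, and let $I_\pm$ be the two intervals of length $\delta$ adjacent to $u$. Monotonicity of $z$ gives

$$(2.4)\qquad\sup_{s\le t}|M(u,s)|\le g(u+\delta)-g(u-\delta)+\max_\pm\sup_{s\le t}|M_{I_\pm}(s)|+o(1),$$

where $o(1)$ tends to $0$ in probability. Hence the left side is tight for each $t$, and tends to $0$ in probability as first $N\to\infty$ and then $t\downarrow0$. The same then holds for $\langle M(u)\rangle_t$. Since masses increase in time,

$$(2.5)\qquad 1/m^N(u,s)\le\langle M(u)\rangle_{t_0}/t_0,\qquad s\ge t_0>0 .$$

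It follows that $\langle M(u)\rangle$, and thus $M(u)$, is tight in $C([0,\infty),\mathbb R)$.

*Step* 3. If continuous local martingales converge in law, the limit is a local martingale and the brackets converge jointly with them ([6], Sections VI.6 and IX.1). Using a further subsequence and Skorokhod's representation, we may assume that, almost surely and for all $u,v\in U$,

$$z(u,0)+M(u)\to y(u),\qquad \langle M(u),M(v)\rangle\to\langle y(u),y(v)\rangle,\qquad\tau^N(u,v)\to\tau(u,v)\in[0,\infty].$$

By (2.4), each $y(u)$ is a square integrable martingale.

For $u<v$, the martingale $y(v)-y(u)$ is nonnegative and vanishes after $\tau(u,v)$. Before this time its bracket grows at rate at least $2$, by (2.3). It cannot vanish earlier, since it would then be absorbed. Thus $\tau(u,v)$ is the meeting time of $y(u)$ and $y(v)$.

Blocks are intervals. Hence, for all but countably many $s$, the mass $m^N(u,s)$ converges to the length of the interval spanned by $\{v\in U:y(v,s)=y(u,s)\}$. By (2.5) we may pass to the limit in (2.3) over $[t_0,t]$. Letting $t_0\downarrow0$ gives (2.2) on $U$, with this length as $m(u,s)$.

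*Step* 4. For $v<v'$ in $U$, Doob's inequality and comparison with Brownian motion yield

$$P\Big(\sup_t\{y(v',t)-y(v,t)\}\ge\varepsilon\Big)\le\frac{g(v')-g(v)}{\varepsilon},\qquad P(\tau(v,v')>t)\le\frac{g(v')-g(v)}{\sqrt t}.$$

Define $y(u,t)=\inf\{y(v,t):v\in U,\ v>u\}$ for all $u$. On $U$ this agrees almost surely with the previous definition. Fix $u$ and let $v\downarrow u$ in $U$. Then $y(v,\cdot)\to y(u,\cdot)$ uniformly, and in $L^2$ at each time. For each $t_0>0$, the two paths eventually coincide on $[t_0,\infty)$. So the martingale property and (2.2) extend to all labels.

Finally, let $u$ be a continuity point of $g$. Convergence at $u$ follows from $z(v,\cdot)\le z(u,\cdot)\le z(v',\cdot)$, with $v<u<v'$ in $U$ close to $u$, and the first inequality above. □

**3. Coagulation of many clusters.** Denote the length occupied at time $0$ by

$$\Lambda_N=\operatorname{Leb}\bigcup_{i=1}^N[x_i(0),x_i(0)+\ell].$$

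Always $\Lambda_N\le N\ell$. The following is our main result.

THEOREM 3.1. *Let $w$ satisfy Assumption I and put $C_w=10^4/(c_0r_0^2)$. Assume Condition A and*

$$(3.1)\qquad\gamma\ell\ge C_wN\log(N/\ell),\qquad\Lambda_N\to0 .$$

*Then $y^N$ approaches the flow from $g$.*

The idea is that the diameter of a block should be a supermartingale, because its outermost particles are only pulled inward. This is not literally true, since noise pushes a maximum outward. The center of mass of the outermost cluster has no such defect, but the membership of that cluster keeps changing. We first construct a smooth function which selects the cluster automatically. We then sum the resulting diameters over all blocks, with weights that pay for the mergers.

LEMMA 3.2. *Assume $\kappa\ge C_w\log(N/\ell)$ and let $N$ be large. For each $n\le N$ there is a function $f\in C^2(\mathbb R^n)$ with the following properties.*

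(i) $\max_i\xi_i-r_0\le f(\xi)<\max_i\xi_i$, *and $\nabla f$ is a probability vector.*

(ii) *The value of $f$ is unchanged if particles lying below $f(\xi)$ are added to $\xi$.*

(iii) $Lf\le(\ell/N)^2$ *on $\mathbb R^n$.*

PROOF. *Step* 1. Put $q=\lceil10\log(N/\ell)\rceil$ and $a=r_0/3$, and define

$$\Psi(r)=\sum_i(\xi_i-r)_+,\qquad k(r)=\#\{i:\xi_i>r\},\qquad G(r)=r\Psi(r),\qquad\varphi(\xi)=\int_0^\infty G(r)^q\,dr .$$

With $\mathbf 1=(1,\dots,1)$, let $f(\xi)$ be the unique solution of

$$\varphi(\xi-f(\xi)\mathbf 1)=a^{2q+1}.$$

Property (ii) is immediate. The function $\varphi$ is $C^2$, with

$$\partial_i\varphi=q\int_0^{(\xi_i)_+}r^q\Psi^{q-1}dr,$$

$$\partial_i\partial_j\varphi=\delta_{ij}\,q\,(\xi_i)_+^q\Psi(\xi_i)^{q-1}+q(q-1)\int_0^{(\xi_i\wedge\xi_j)_+}r^q\Psi^{q-2}dr .$$

By the implicit function theorem, $f$ is $C^2$.

By translation we may work at a point where $f(\xi)=0$. There $\nabla f=p:=\nabla\varphi/Z$, with $Z=\sum_i\partial_i\varphi$. Let $h=\max_i\xi_i>0$. Since

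$$a^{2q+1}\ge\int_0^hr^q(h-r)^q\,dr\ge\frac{h^{2q+1}}{(2q+1)4^q}\ge(h/3)^{2q+1},$$

we have $h\le r_0$. This proves (i).

*Step* 2. Let $G_*=G(r_*)$ be the maximum of $G$ on $(0,h)$. Then $G_*\ge h^2/4$ and $a^{2q+1}\le hG_*^q\le2G_*^{q+1/2}$. Moreover, $\Psi'=-k$. Hence

$$(3.2)\qquad G_*\ge a^2/2,\qquad Z=q\int_0^hr^q\Psi^{q-1}k\,dr\ge r_*^q\Psi(r_*)^q=G_*^q .$$

Set $\Gamma=\{r\in(0,h):G(r)\ge G_*/2\}$. From $G_*\ge G(r/2)\ge k(r)r^2/4$ we obtain

$$(3.3)\qquad\Psi(r)^2\ge\frac{G_*^2}{4r^2}\ge\frac{G_*k(r)}{16},\qquad r\in\Gamma .$$

The inequality $\Psi(r')\ge\Psi(r)-k(r)(r'-r)$ for $r'\ge r$ gives

$$(3.4)\qquad\int_r^hG^q\,dr'\ge\frac{G(r)^q\Psi(r)}{(q+1)k(r)},\qquad0<r<h .$$

With $k_0=k(0)$, all the main terms of $Lf$ will be compared with

$$I=\int_0^hG^q\,(k_0-k)\,dr=\sum_{j:\xi_j>0}\int_{\xi_j}^hG^q\,dr .$$

*Step* 3. The forces among the particles above a level $r$ cancel. Therefore the drift term of $Z\,Lf$ is

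$$(3.5)\qquad-\kappa q\int_0^hr^q\Psi^{q-1}\sum_{\xi_j\le r<\xi_i}w'(\xi_i-\xi_j)\,dr\le-\kappa qc_0I .$$

For the inequality we kept only the terms with $\xi_j>0$. For these, (2.1) gives $w'(\xi_i-\xi_j)\ge c_0(\xi_i-r)$.

Let $v_r$ be the uniform probability vector on $\{i:\xi_i>r\}$, and let $e_j$ be the coordinate vectors. Differentiating the equation for $f$ twice, we find $Z\Delta f=T_1+T_2$, where

$$T_1=q\sum_{j:\xi_j>0}\xi_j^q\Psi(\xi_j)^{q-1}|e_j-p|^2,\qquad T_2=q(q-1)\int_0^hG^q\frac{k^2}{\Psi^2}\,|v_r-p|^2\,dr .$$

Both squared norms are at most $2$. Apply (3.4) and (3.3) to the terms of $T_1$ with $\xi_j\in\Gamma$, and use $G\le G_*/2$ for the others. This gives

$$T_1\le\frac{32q(q+1)}{G_*}\,I+2qNh\,(G_*/2)^{q-1}.$$

The part of $T_2$ outside $\Gamma$ is at most $2q^2N^2h^3(G_*/2)^{q-2}$. On $\Gamma$, (3.3) gives $k/\Psi\le4(k_0/G_*)^{1/2}$ and $1/\Psi\le4G_*^{-1/2}$. Now $p$ is the mean of $v_r$ with respect to the weight $G^q(k/\Psi)\,dr$, and a mean minimizes the squared distance. Since $|v_r-v_0|^2=1/k-1/k_0$, it follows that

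$$\int_0^hG^q\frac k\Psi|v_r-p|^2dr\le\int_0^hG^q\,\frac{k_0-k}{k_0\Psi}\,dr\le\frac{4I}{k_0G_*^{1/2}}+h^2(G_*/2)^{q-1}.$$

So the part of $T_2$ on $\Gamma$ is at most $16q^2I/G_*+4q^2(N/G_*)^{1/2}h^2(G_*/2)^{q-1}$.

Adding these bounds to (3.5) and using $h\le2G_*^{1/2}$, we arrive at

$$Z\,Lf\le q\Big(\frac{48(q+1)}{G_*}-\kappa c_0\Big)I+104\,q^2N^22^{-q}G_*^{q-1/2}.$$

The coefficient of $I$ is nonpositive, by (3.2) and the choice of $C_w$. Divide by $Z\ge G_*^q$. Since $2^{-q}\le(\ell/N)^6$, property (iii) follows for large $N$. □

PROOF OF THEOREM 3.1. For a block $B$, write $\xi_B=(x_i/\ell)_{i\in B}$ and set

$$\hat d_B=\ell\{f(\xi_B)+f(-\xi_B)+2\}.$$

By Lemma 3.2(i), $d_B+\ell\le\hat d_B\le d_B+2\ell$. The generator $L$ is invariant under $\xi\mapsto-\xi$. Hence, by (iii), the drift of $\hat d_B$ in the time variable $t$ is at most $\ell/N$ as long as $B$ is a block.

Suppose that $B$ merges with its right neighbor $B'$. By (ii), $f(\xi_{B\cup B'})=f(\xi_{B'})$ and $f(-\xi_{B\cup B'})=f(-\xi_B)$. The two blocks are at distance $\ell$, so

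$$\hat d_B+\hat d_{B'}-\hat d_{B\cup B'}=\ell\{f(\xi_B)+f(-\xi_{B'})+2\}\ge\ell(1-2r_0)\ge0 .$$

Consequently $Q=\sum_B(2-m_B)\hat d_B$ decreases at this merger by at least

$$m_{B'}\hat d_B+m_B\hat d_{B'}\ge(m_B\wedge m_{B'})\,d_{B\cup B'} .$$

Let $A(t)$ be the sum of the right sides over the mergers up to time $t$. There are at most $N$ blocks, so the drift of $Q$ is at most $2\ell$. Therefore

$$Q(t)+A(t)+2\ell(T-t),\qquad0\le t\le T,$$

is a nonnegative supermartingale. We have $Q(0)\le4\Lambda_N$ and $\vartheta_N(T)\le2\sup_{t\le T}\{Q(t)+A(t)\}$. Doob's inequality gives

$$(3.6)\qquad P(\vartheta_N(T)\ge\varepsilon)\le\frac{8\Lambda_N+4\ell T}{\varepsilon}\longrightarrow0,$$

and Proposition 2.1 completes the proof. □

REMARK 3.1. Random initial data are covered by conditioning and relabeling. The theorem also holds on the circle $\mathbb R/\mathbb Z$, which is the setting of [5]. Lift the system by $x_{i+N}=x_i+1$, and replace the indicator in (2.2) by that of $y(u,s)-y(v,s)\in\mathbb Z$. Stop when $Q$, summed over one period, reaches $\frac12$. Until then no block can touch its own translate, and the supermartingale above shows that this stopping occurs before $T$ with vanishing probability. In Steps 3 and 4 of Proposition 2.1, differences of paths are now absorbed at both $0$ and $1$. This adds $g(v')-g(v)$ to the bound on $P(\tau(v,v')>t)$.

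**4. Coagulation of heavy clusters.** We now assume only that

$$(4.1)\qquad\gamma\ell/\log(N/\ell)\to\infty .$$

Two isolated particles then need not bind at all, and Lemma 3.2 is not available. We add a condition which the Hegselmann–Krause potential satisfies.

ASSUMPTION II. For every $\eta\in(0,\frac12)$, $c(\eta):=\inf_{[\eta,1-\eta]}w'>0$.

THEOREM 4.1. *Let Assumptions I and II and (4.1) hold. Suppose that the initial configuration satisfies Condition A and consists of a fixed number $K$ of groups of diameter at most $\ell/4$, whose masses converge to positive limits and whose positions converge to distinct points. Then $\vartheta_N(T)\to0$ in probability for every $T$, and $y^N$ converges to the flow from $g$.*

The proof follows the two stages of [3]. First the noise carries two touching clusters slightly inside their range of attraction, and then the drift collapses them. The additional difficulty is that one cluster may strip particles from the other during the first stage.

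Fix $\theta\in(0,\frac12]$ and consider an isolated group of $n\ge\theta N$ particles in microscopic variables. Let $\zeta_i$ be their positions relative to the center of mass, and put

$$\zeta^*=\max_i\zeta_i,\qquad R=\max_i|\zeta_i|,\qquad\lambda=\{\beta\log(N/\ell)\}^{1/2}.$$

Thus $\log(N/\ell)\ll\lambda\ll\kappa n$. Call the configuration *$\eta$-held* if $\zeta^*-\zeta_j\in[2\eta,1-\eta]$ for at least $\eta n$ indices $j$. All statements below have mirror images for the lowest particle, and we use both.

LEMMA 4.2. *Fix $0<\rho\le\rho'\le1$ and $\eta,\varepsilon>0$. Suppose that $\zeta^*(0)\le\rho'$ and that, before a stopping time $\sigma\le(N/\ell)^3$, the configuration is $\eta$-held whenever $\zeta^*\ge\rho$. Then, with probability tending to one uniformly in the initial state,*

$$\zeta^*(s)\le\rho'+\varepsilon\quad(s\le\sigma),\qquad\zeta^*(s)\le\rho+\varepsilon\quad(1\le s\le\sigma).$$

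PROOF. For $S=\sum_ie^{\lambda\zeta_i}$ we have

$$LS\le\lambda^2S-\lambda\kappa\sum_{\zeta_i>\zeta_j}(e^{\lambda\zeta_i}-e^{\lambda\zeta_j})\,w'(\zeta_i-\zeta_j).$$

The particles with $\zeta_i\ge\zeta^*-\eta$ contribute at least half of $S$. In an $\eta$-held configuration, the last sum is therefore at least $\eta nc(\eta)S/4$, and so $LS\le-\lambda^2S$ for large $N$. Thus, before $\sigma$,

$$LS\le-\lambda^2S+2\lambda^2ne^{\lambda\rho}.$$

By optional stopping, the first assertion fails with probability at most $n\{1+2\lambda^2(N/\ell)^3\}e^{-\lambda\varepsilon}$, which tends to $0$. The same differential inequality gives $E[S(1);\sigma\ge1]\le3ne^{\lambda\rho}$. Hence $\zeta^*(1)\le\rho+\varepsilon/2$ on $\{\sigma\ge1\}$, outside an event of vanishing probability. Apply the first assertion again from time $1$. □

If $R\le\frac13$ and $\zeta^*\ge\rho$, then $\sum_i\zeta_i=0$ forces at least $\rho n$ particles to lie at or below $\zeta^*/2$. The configuration is then $\rho/4$-held. Lemma 4.2 therefore shows that, for each fixed $\delta>0$, with probability tending to one,

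$$(4.2)\qquad R(0)\le\tfrac14\quad\Longrightarrow\quad R\le\tfrac13\text{ on }[0,1]\ \text{ and }\ R\le\delta\text{ on }[1,(N/\ell)^3].$$

PROPOSITION 4.3. *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that an isolated system consists of two groups at distance $1$, each containing at least $\theta N$ particles and lying within $\delta$ of its own center of mass. Then, for large $N$, with probability at least $1-\varepsilon$ the system reaches $R\le\frac14$ at a stopping time not exceeding $N+1$, and $R<1$ until then.*

PROOF. Choose $\delta_2\in(0,1)$ small in terms of $\varepsilon$ and $\theta$. Then choose $\delta_1\le\theta/2$ small compared with $\varepsilon\delta_2$, and put $\delta=\theta\delta_1/100$.

*Step* 1. Let $\psi(r)=\lambda^{-1}\log(1+e^{\lambda r})$. Define $F_\pm$ and $D$ by

$$\frac1n\sum_i\psi(\pm\zeta_i-F_\pm)=\delta,\qquad D=F_++F_- .$$

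For large $N$ we have $-\delta\le F_+\le\zeta^*$, the lower bound coming from Jensen's inequality. At most $\delta n/r$ particles lie above $F_++r$, for any $r>0$. At time $0$,

$$F_\pm\le R\le1-\theta+3\delta,\qquad D\le1+6\delta .$$

We claim that

$$(4.3)\qquad LF_\pm\le N^{-2}\qquad\text{on }\{R\le1-\theta/2\}.$$

Write $r_j=\zeta_j-F_+$, $Z=\sum_j\psi'(r_j)$ and $p_j^+=\psi'(r_j)/Z$. Then $\nabla F_+=p^+-n^{-1}\mathbf 1$, and implicit differentiation gives

$$Z\,LF_+\le2\sum_j\psi''(r_j)-\kappa\sum_{r_i>r_j}\{\psi'(r_i)-\psi'(r_j)\}\,w'(r_i-r_j).$$

All $r_j$ are at most $1-\theta/4$. Hence at least $\delta n/4$ indices $i$ satisfy $r_i\ge\delta/2$, and $Z\ge\delta n/8$.

If $|r_j|>\delta/4$, then $\psi''(r_j)\le\lambda e^{-\lambda\delta/4}$. If $|r_j|\le\delta/4$, each of the indices $i$ just found contributes at least $\frac12\{1-\psi'(r_j)\}c(\delta/4)$ to the second sum. Since $\psi''\le\lambda(1-\psi')$ and $\lambda\ll\kappa n$, these contributions dominate $2\psi''(r_j)$. This proves (4.3) for $F_+$, and $F_-$ is symmetric.

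*Step* 2. Let $R\le1-\theta/2$. We show that the configuration is $\delta_1/16$-held in each of the following cases:

(a) $\zeta^*\ge F_++\delta_1/4$;

(b) $\frac15\le\zeta^*\le F_++\delta_1/4$ and $D\le1-\delta_1/2$.

In case (a), at most $\theta n/10$ particles lie within $\delta_1/8$ of $\zeta^*$. Since $\sum_i\zeta_i=0$, at least $\theta n/5$ particles lie at or above $-\theta/4$, and thus within $1-\theta/4$ of $\zeta^*$. This is enough.

In case (b), at most $n/20$ particles lie below $-F_--\delta_1/8$, and all the others are within $1-\delta_1/8$ of $\zeta^*$. Again by $\sum_i\zeta_i=0$, at least $n/11$ particles lie at or below $\zeta^*/2$. So at least $n/25$ particles have a distance from $\zeta^*$ in $[\frac1{10},1-\delta_1/8]$.

*Step* 3. Let $M_\pm$ be the martingale parts of $F_\pm$, and put $M=M_++M_-$. Define $p^-$ from $F_-$ as $p^+$ was defined from $F_+$. Then

$$d\langle M\rangle=2|p^+-p^-|^2ds,\qquad d\langle M_\pm\rangle\le2|p^\pm|^2ds .$$

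If $D\ge\frac12$ and $R\le1-\theta/2$, then $p^+\cdot p^-\le ne^{-\lambda/4}\le1/(4n)$. Since $|p^\pm|^2\ge1/n$, we obtain

$$(4.4)\qquad d\langle M\rangle\ge2\,ds/n,\qquad d\langle M_\pm\rangle\le d\langle M\rangle .$$

Let $\sigma_1$ be the first time at which $D\le1-\delta_1$, or $R\ge1-\theta/2$, or $\langle M\rangle\ge\delta_2^2$. By (4.4), $\sigma_1\le N$. By (4.3), the first alternative occurs no later than the time at which $M$ reaches $-2\delta_1$. Comparison with Brownian motion shows that the third alternative has probability at most $2\delta_1/\delta_2$.

By (4.4) and Doob's inequality, $M_\pm\le\theta/16$ on $[0,\sigma_1]$ except with probability $512\delta_2^2/\theta^2$. In that case $F_\pm\le1-7\theta/8$ on this interval. As long as this bound holds, case (a) applies whenever $\zeta^*\ge1-3\theta/4$. Lemma 4.2 then keeps $R\le1-11\theta/16$, which excludes the second alternative. Thus, with probability at least $1-\varepsilon/2$,

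$$D(\sigma_1)\le1-\delta_1,\qquad R\le1-11\theta/16\ \text{ on }[0,\sigma_1].$$

*Step* 4. Continue for one unit of time, stopping if $D$ reaches $1-\delta_1/2$ or $R$ reaches $1-\theta/2$. Since $|p^\pm|^2\le8/(\delta n)$, the increments of $M$ in this period are uniformly small in probability. By (4.3), $D$ reaches its barrier with vanishing probability. By Step 2, the configuration is $\delta_1/16$-held whenever $\zeta^*\ge\frac15$. Lemma 4.2 shows that, with probability tending to one, $R$ does not reach its barrier either and $R(\sigma_1+1)\le\frac14$. □

PROOF OF THEOREM 4.1. Choose $\theta\le\frac12$ smaller than all the limiting masses. We prove the following by induction on $j$. Suppose that there are $j$ blocks of mass at least $\theta$, each with $R\le\frac14$, whose centers lie in a fixed compact set and are separated by a fixed distance. Then all diameters stay below $2\ell$ on $[0,T]$, with probability tending to one uniformly in the initial state.

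For $j=1$ this is (4.2). For $j>1$, the centers are independent Brownian motions until the first merger. By (4.2), this merger occurs when two centers are at distance $O(\ell)$. Independent Brownian motions started from distinct points first meet at a positive time, and only one pair meets at that time. Hence, with probability at least $1-\varepsilon$ for large $N$, either no merger occurs before $T$, or at the first merger:

- all other distances between centers exceed a constant depending on $\varepsilon$;
- the centers lie in a compact set depending on $\varepsilon$;
- the two merging blocks satisfy the hypothesis of Proposition 4.3.

By that proposition, the new block reaches $R\le\frac14$ within a macroscopic time $4\ell^2$, except with probability $\varepsilon$. During this time the centers move by $o(1)$ and the other blocks obey (4.2). The strong Markov property and the induction hypothesis now apply. Since $\varepsilon$ is arbitrary, the induction is complete.

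Thus $\vartheta_N(T)\le2K\ell$ with probability tending to one, and Proposition 2.1 applies. □

COROLLARY 4.4. *Under Assumptions I and II and (4.1), there is a sequence $K_N\to\infty$ such that the system started from $x_i(0)=\lceil K_Ni/N\rceil/K_N$ approaches the flow from $g(u)=u$.*

PROOF. By Theorem 4.1, there are increasing integers $N_K$ such that, with $K$ initial groups, $P(\vartheta_N(K)>1/K)\le1/K$ for $N\ge N_K$. Put $K_N=K$ for $N_K\le N<N_{K+1}$ and apply Proposition 2.1. □

**5. Failure of coagulation.** In this section the particles move on $\mathbb R/\mathbb Z$. By (2.2), a modified massive Arratia flow has $m(u,t)>0$ for $t>0$, so its mass distribution has atoms. In the next two examples no atom appears.

PROPOSITION 5.1. (1) *Let $w$ be the Hegselmann–Krause potential, $N\ell=\frac32$ and $x_i(0)=i/N$. Suppose that $\kappa\ge C\log N$ with $C$ large. Then, with probability tending to one, every arc of length $r$ carries mass at most $\frac43r+\frac1N$ at all times $t\le T$.*

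(2) *Let $w$ satisfy Assumption I, let $\ell=N^{-\alpha}$ with $\alpha>2$, and let the initial positions be independent and uniform. There is $c=c(\alpha,w)>0$ such that, if $\kappa\le c\log N$, the law of $(x_i(t))_{i\le N}$ is within $o(1)$ of the uniform law in total variation, for each $t$.*

PROOF. (1) Write the microscopic gaps as $\frac23+\epsilon_i$. As long as all $|\epsilon_i|<\frac16$, each particle interacts exactly with its two neighbors, and

$$d\epsilon_i=\kappa(\epsilon_{i+1}+\epsilon_{i-1}-2\epsilon_i)\,ds+\sqrt2\,(dW_{i+1}-dW_i),\qquad\epsilon_i(0)=0 .$$

The solution of this linear system is a centered Gaussian process. Fourier decomposition gives $E\epsilon_i(s)^2\le1/\kappa$ and $E(\epsilon_i(s)-\epsilon_i(s'))^2\le8|s-s'|$. By Dudley's bound and Gaussian concentration, $|\epsilon_i|$ reaches $\frac16$ in a given time interval of length $1/\kappa$ with probability at most $2e^{-c'\kappa}$. A union bound over $i$ and over $O(\kappa N^3)$ such intervals shows that all gaps stay larger than $\ell/2$, with probability tending to one. This gives the assertion.

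(2) The SDE (1.1) is the gradient diffusion for $H=\kappa\sum_{i<j}w((x_i-x_j)/\ell)$. Let $V$ count the pairs at distance less than $2\ell$. Fix an integer $k$ and put $v=k(k+1)/2$. A graph with $v$ edges contains a forest with $k$ edges. Hence, under the uniform law,

$$P(V\ge v)\le(2N^2\ell)^k .$$

Put $\tilde H=H\vee\{\kappa(v+1)w(0)\}$, and choose $c$ so small that $e^{-\tilde H}\le N^{(\alpha-2)/2}$. Under the uniform law, $\tilde H\ne0$ has probability at most $N^{2-\alpha}$. So the probability measure $\pi\propto e^{-\tilde H}dx$ is within $o(1)$ of the uniform law. Let $\tilde X$ be the stationary gradient diffusion for $\tilde H$. It solves (1.1) as long as at most $v$ pairs are within distance $\ell$.

Let $\phi(r)=1\wedge(2-|r|)_+$ and

$$\chi=1\wedge\Big(\sum_{i<j}\phi\big((x_i-x_j)/\ell\big)-v\Big)_+ .$$

Then $\chi=0$ unless $V>v$, and $\chi=1$ if more than $v$ pairs are within distance $\ell$. Also $|\nabla\chi|^2\le N^3\ell^{-2}$. For a stationary reversible diffusion, the Lyons–Zheng decomposition [11] writes $\chi(\tilde X_s)-\chi(\tilde X_0)$ in terms of a forward and a backward martingale, each with bracket rate $2|\nabla\chi|^2$. Doob's inequality therefore gives

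$$E\sup_{s\le Nt}|\chi(\tilde X_s)-\chi(\tilde X_0)|^2\le CNt\int|\nabla\chi|^2d\pi\le Ct\,N^{4+2\alpha+(\alpha-2)/2}(2N^{2-\alpha})^k .$$

This tends to $0$ if $k$ was chosen large in terms of $\alpha$. Hence $\tilde X$ solves (1.1) up to time $Nt$ with probability tending to one, and the assertion follows from uniqueness in law. □

Part (1) shows that, on the circle, no lower bound on $\gamma$ can replace the condition $\Lambda_N\to0$. Part (2) and Remark 3.1 show that, for $\ell=N^{-\alpha}$ with $\alpha>2$, coagulation from uniform data sets in when $\gamma\ell$ is of order $N\log N$. In particular, condition (4.1), which suffices for heavy clusters, does not suffice for all initial configurations.
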